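# Sharp local–global bounds for surjective and splitting capacities over arbitrary commutative rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Theorems of Serre, Bass, Dress and Baidya say that, over a ring with Noetherian maximal spectrum of dimension $d$, at most $d$ copies of a module $N$ are lost in passing from local quotients or summands of a module $M$ to global ones. We remove the Noetherian hypothesis by replacing $d$ with the Heitmann dimension. We also reduce the loss to $\lceil d/r\rceil$, where $r$ is a local multiplicity of $N$ that equals the rank when $N$ is a vector bundle. The new bound is attained for all $d$ and $r$. It follows from a codimension criterion, which we show is optimal for every pair of finite-dimensional modules over a finite-dimensional complex algebra.

## 1. Introduction

Let $R$ be a commutative ring, $S$ an $R$-algebra, and $M,N$ right $S$-modules. Following Baidya [1], let $\operatorname{sur}(M,N)$ be the supremum of the integers $t\ge 0$ for which there is a surjection $M\to N^t$. Define $\operatorname{spl}(M,N)$ in the same way using split surjections. We write $\operatorname{cap}$ for either capacity.

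**Standing hypotheses.**

- $M$ is a direct summand of a direct sum of finitely presented $S$-modules.
- $N$ is finitely generated over $R$.
- In statements about splitting, $N$ is also finitely presented over $S$.

Put $Y=\operatorname{Max}R\cap\operatorname{Supp}N$.

### Previous results

The best bounds I know for general $M$ and $N$ are Baidya's. If $S$ is module-finite and $Y$ is a Noetherian space of finite dimension, then [1, Theorems 0.3 and 0.5] give
$$\operatorname{cap}(M,N)\ \ge\ \inf_{\mathfrak m\in Y}\operatorname{cap}(M_{\mathfrak m},N_{\mathfrak m})-\dim Y. \tag{1}$$
If moreover $R$ is Noetherian and $M$ is finitely generated, then [1, Theorems 0.8 and 0.9] give
$$\operatorname{cap}(M,N)\ \ge\ \inf_{\mathfrak p\in X}\big(\operatorname{cap}(M_{\mathfrak p},N_{\mathfrak p})-\dim_X\mathfrak p\big). \tag{2}$$
Here $X$ is the set of primes that are intersections of members of $Y$, and $\dim_X\mathfrak p$ is the supremum of the lengths of chains in $X$ ascending from $\mathfrak p$.

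These bounds extend results of Serre [15], Bass [3], and De Stefani–Polstra–Yao [8]; see also Stafford [17]. For splitting, a version of (1) goes back to Dress [9]. A later survey is in the introduction of [2].

Heitmann [14] and Coquand–Lombardi–Quitté [6, 7] removed the Noetherian hypotheses from the theorems of Serre and Forster–Swan. In those two theorems one of the modules is free. The smallest of the dimensions they use is the *Heitmann dimension* $\operatorname{Hdim}$, recalled in §2.

### New results

For arbitrary $R$, let $X$ be the closure of $Y$ in the constructible topology of $\operatorname{Spec}R$. This agrees with the previous $X$ when $Y$ is Noetherian. Put
$$h=\operatorname{Hdim}Y,\qquad \delta(\mathfrak p)=\min\{h,\dim_X\mathfrak p\}\quad(\mathfrak p\in X).$$
We always have $h\le\dim X\le\dim (R/\operatorname{Ann}N)$, and $h\le \dim Y$ when $Y$ is Noetherian (Lemma 2.1).

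Let $k(\mathfrak p)$ be an **algebraic closure** of the residue field at $\mathfrak p$, and write $W(\mathfrak p)=W\otimes_Rk(\mathfrak p)$ for an $R$-module $W$. For $\mathfrak p\in\operatorname{Supp}N$, let $A_{\mathfrak p}$ be the image of $\operatorname{End}_{S_{\mathfrak p}}(N_{\mathfrak p})\otimes k(\mathfrak p)$ in $\operatorname{End}_{k(\mathfrak p)}N(\mathfrak p)$. Define
$$r(\mathfrak p)=\text{the least dimension of a simple }A_{\mathfrak p}\text{-module}.$$
Thus $r(\mathfrak p)\ge1$. If $N_{\mathfrak p}\cong\bigoplus G_i^{r_i}$, then $r(\mathfrak p)\ge\min r_i$, because $A_{\mathfrak p}$ receives a unital map from $\prod \operatorname{Mat}_{r_i}(k(\mathfrak p))$. We have $r(\mathfrak p)=\rho$ if $S=R$ and $N_{\mathfrak p}$ is free of rank $\rho$, or if $N=S$ is an Azumaya algebra of degree $\rho$.

**Theorem A.** *If $h<\infty$, then*
$$\operatorname{cap}(M,N)\ \ge\ \inf_{\mathfrak m\in Y}\Big(\operatorname{cap}(M_{\mathfrak m},N_{\mathfrak m})-\Big\lceil \frac{h}{r(\mathfrak m)}\Big\rceil\Big) \tag{3}$$
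*and*
$$\operatorname{cap}(M,N)\ \ge\ \inf_{\mathfrak p\in X}\Big(\operatorname{cap}(M_{\mathfrak p},N_{\mathfrak p})-\Big\lceil \frac{\delta(\mathfrak p)}{r(\mathfrak p)}\Big\rceil\Big). \tag{4}$$

This contains (1) and (2) and improves them in two ways.

First, there is no chain condition. The theorem applies to every ring of finite Krull dimension, and (4) does not require $M$ to be finitely generated.

Second, the bound is stronger even for Noetherian rings. Suppose that $S=R$ has dimension $d$, and that $N$ is locally free of rank $\rho\ge1$ outside a closed set of dimension $e$. Then (4) replaces the loss in (1) by at most $\max\{e,\lceil d/\rho\rceil\}$. For $e\le1$ and $\rho\ge d$, at most one copy of $N$ is lost.

Theorem A follows from a finer criterion. An element $v\in\operatorname{Hom}_{S_{\mathfrak p}}(M_{\mathfrak p},N_{\mathfrak p})\otimes k(\mathfrak p)$ induces a map $\bar v:M(\mathfrak p)\to N(\mathfrak p)$. Call $v$ *surjective* if $\bar v$ is. Call it *split* if $\bar v\bar w$ is bijective for some $w\in\operatorname{Hom}_{S_{\mathfrak p}}(N_{\mathfrak p},M_{\mathfrak p})\otimes k(\mathfrak p)$.

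Let $c_{\mathfrak p}(M,N)\in\{0,1,\dots,\infty\}$ be the supremum of the dimensions of subspaces all of whose nonzero elements are surjective (respectively, split). When the ambient space is finite-dimensional, this is the codimension of the cone of non-surjective (respectively, non-split) elements.

**Theorem B.** *Suppose that $h<\infty$ and that there is a (split) surjection $M_{\mathfrak m}\to N_{\mathfrak m}$ for every $\mathfrak m\in Y$. Suppose also that either*

- *$c_{\mathfrak m}(M,N)>h$ for all $\mathfrak m\in Y$, or*
- *$c_{\mathfrak p}(M,N)>\delta(\mathfrak p)$ for all $\mathfrak p\in X$.*

*Then there is a (split) surjection $M\to N$.*

The next theorem shows that $c$ is exactly the right local invariant.

**Theorem C.** *For each $d\ge1$ there are a regular Noetherian $\mathbb C$-algebra $R$ with $\dim R=\operatorname{Hdim}\operatorname{Max}R=d$ and an invertible $R$-module $L$ with the following property.*

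*Let $M_0$ and $N_0\neq0$ be finite-dimensional modules over a finite-dimensional $\mathbb C$-algebra $S_0$. Let $c$ be the codimension of the set of maps in $\operatorname{Hom}_{S_0}(M_0,N_0)$ that are not (split) surjections. Put*
$$S=R\otimes_{\mathbb C}S_0,\qquad M=L^{-1}\otimes_{\mathbb C}M_0,\qquad N=R\otimes_{\mathbb C}N_0 .$$
*Then $c_{\mathfrak p}(M,N)=c$ for all $\mathfrak p$, and a (split) surjection $M\to N$ exists if and only if $c>d$.*

*In particular, for every $\rho\ge1$, equality holds in (3) and (4) in examples with $h=d$ and $r\equiv\rho$.*

In §7 we also remove finite-dimensionality from Baidya's criterion for infinite capacity.

### Method

The main tool is Theorem 3.1, which produces sections avoiding a family of cones. Over Noetherian rings, with Krull dimension, avoidance results of this kind were proved by Gabber–Liu–Lorenzini [13, Theorem 2.1]; see also First–Reichstein [11]. Their arguments make general choices at finitely many primes, which does not suffice here.

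We instead adapt to nonlinear equations the induction over boundaries that [14, 6] use for linear problems. The key new step is Lemma 3.2. As in [1] and [13], small residue fields are treated separately.

## 2. Heitmann dimension

For $a\in R$, let $V(a)$ and $D(a)$ be the sets of *maximal* ideals that do and do not contain $a$. The space $\operatorname{Max}R$ is quasi-compact. For a closed set $C\subseteq\operatorname{Max}R$, put
$$\partial_aC=V(a)\cap\overline{C\cap D(a)}.$$
If $\mathfrak m\in C\setminus\partial_aC$, then $\mathfrak m$ has a neighbourhood in $C$ on which $a$ vanishes either everywhere or nowhere.

Declare that $\operatorname{Hdim}C\le-1$ means $C=\varnothing$. For $n\ge0$, declare that $\operatorname{Hdim}C\le n$ means $\operatorname{Hdim}\partial_aC\le n-1$ for all $a\in R$. If $C=\operatorname{Max}(R/I)$, this is the Heitmann dimension of $R/I$ in the sense of [6, 7].

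Write $C^\#$ for the closure of $C$ in the constructible topology of $\operatorname{Spec}R$. Write $\dim C^\#$ for the supremum of the lengths of its chains, with $\dim\varnothing=-1$. We include proofs of the following standard facts.

**Lemma 2.1.** *Let $C,C'\subseteq\operatorname{Max}R$ be closed.*

1. *$\operatorname{Hdim}(C\cup C')=\max\{\operatorname{Hdim}C,\operatorname{Hdim}C'\}$. In particular, $\operatorname{Hdim}$ is monotone.*
2. *$\operatorname{Hdim}C\le\dim C^\#$.*
3. *If $C$ is Noetherian, then $C^\#$ is the set of primes that are intersections of members of $C$, and $\dim C^\#=\dim C$.*

*Proof.* (1) Use induction and the identity $\partial_a(C\cup C')=\partial_aC\cup\partial_aC'$.

(2) Let $\mathfrak p\in(\partial_aC)^\#$. Then $a\in\mathfrak p$, and $\mathfrak p$ lies in the Zariski closure of $\{\mathfrak q\in C^\#:a\notin\mathfrak q\}$. This last set is constructibly closed, so its Zariski closure consists of the specializations of its points [16, Tag 0903]. Hence $\mathfrak p$ strictly contains a member of $C^\#$. So $\dim(\partial_aC)^\#\le\dim C^\#-1$ for nonempty $C$, and we conclude by induction.

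(3) A prime $\mathfrak p$ lies in $C^\#$ exactly when $C\cap V(a_1)\cap\dots\cap V(a_l)\cap D(s)\ne\varnothing$ for all $a_i\in\mathfrak p$ and $s\notin\mathfrak p$. If $C$ is Noetherian, finitely many $a_i$ cut out $\{\mathfrak m\in C:\mathfrak m\supseteq\mathfrak p\}$. The condition then says that $\mathfrak p$ is the intersection of this set. Such primes correspond to the irreducible closed subsets of $C$. ∎

## 3. An avoidance theorem

Let $F$ be an $R$-module. A *form* on $F$ is a homogeneous polynomial over $R$ in finitely many linear functionals $F\to R$. Degree zero is allowed. A form can be evaluated on $F\otimes_RR'$ for any commutative $R$-algebra $R'$.

Fix a set $\Phi$ of forms. Call $v\in F(\mathfrak p)$ *good* if $\varphi(v)\ne0$ for some $\varphi\in\Phi$. Call $f\in F$ *good at* $\mathfrak p$ if its image in $F(\mathfrak p)$ is good. The set of primes at which $f$ is good is open.

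A *frame* of length $n$ at $\mathfrak p$ is a list $v_1,\dots,v_n\in F(\mathfrak p)$ such that $\sum x_iv_i$ is good for every nonzero $x\in k(\mathfrak p)^n$. Let $\gamma(\mathfrak p)$ be the supremum of the lengths of frames at $\mathfrak p$.

**Theorem 3.1.** *Let $Y\subseteq\operatorname{Max}R$ be closed with $h=\operatorname{Hdim}Y<\infty$. Put $X=Y^\#$ and $\delta(\mathfrak p)=\min\{h,\dim_X\mathfrak p\}$. Suppose that for each $\mathfrak m\in Y$ some element of $F$ is good at $\mathfrak m$. Suppose also that $\gamma>h$ on $Y$, or that $\gamma>\delta$ on $X$. Then some $f\in F$ is good at every point of $Y$.*

We need two lemmas. Given an ideal $J\subseteq R[x_1,\dots,x_n]$, say that $a\in R^n$ *avoids $J$ at* $\mathfrak m$ if some polynomial in $J$ has value at $a$ outside $\mathfrak m$.

**Lemma 3.2.** *Let $C\subseteq\operatorname{Max}R$ be closed with $\operatorname{Hdim}C<n$. Let $J=(\varphi_1,\dots,\varphi_l)\subseteq R[x_1,\dots,x_n]$, let $s\in R$, and let $q\ge1$. Assume:*

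- *(a) $R_s[x]/JR_s[x]$ is generated by $q$ elements as an $R_s$-module;*
- *(b) there are $b_0,\dots,b_q\in R$ whose pairwise differences are units in $R_s$;*
- *(c) $0$ avoids $J$ at every point of $C\cap V(s)$.*

*Then some $a\in(sR)^n$ avoids $J$ at every point of $C$.*

*Proof.* We use induction on $n$. If $n=0$, then $C$ is empty. Let $n\ge1$ and write $x'=(x_1,\dots,x_{n-1})$.

By (a) and Cayley–Hamilton, each element of $R_s[x]/JR_s[x]$ satisfies a monic equation of degree $q$. Clearing denominators gives polynomials $P,\chi_1,\dots,\chi_l\in R[T]$ of degree at most $q$, each with a power of $s$ as its coefficient of $T^q$, such that
$$P(x_n)\in J,\qquad \chi_i\big(\varphi_i(x',0)\big)\in J\quad(1\le i\le l). \tag{5}$$

*Step 1: the first $n-1$ coordinates.* Let $B$ be the union of the sets $\partial_\alpha C$, where $\alpha$ runs over the coefficients of the $\chi_i$ and the elements $P(b_0),\dots,P(b_q)$. By Lemma 2.1, $\operatorname{Hdim}B<n-1$.

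The ideal $(\varphi_1(x',0),\dots,\varphi_l(x',0))\subseteq R[x']$ satisfies (a)–(c) with $B$ in place of $C$. By induction there is $a'\in(sR)^{n-1}$ such that $(a',0)$ avoids $J$ on $B$. By (c), it also avoids $J$ on $C\cap V(s)$. Put $y_i=\varphi_i(a',0)$ and
$$K=\{\mathfrak m\in C: y_i\in\mathfrak m\text{ for all }i\},\qquad G=\{\mathfrak m\in C\setminus K:\chi_i(y_i)\in\mathfrak m\text{ for all }i\}.$$
Thus $K$ is the closed subset of $C$ where $(a',0)$ fails to avoid $J$. It is disjoint from $B\cup V(s)$.

*Step 2: $K\cap\overline G=\varnothing$.* Fix $\mathfrak m\in K$. Write $\chi_i=\sum_j\alpha_{ij}T^j$, and let $e_i$ be the least index with $\alpha_{ie_i}\notin\mathfrak m$. Such an index exists because $s\notin\mathfrak m$. Put $\psi_i=\sum_{j\ge e_i}\alpha_{ij}T^{j-e_i}$. Since $y_i\in\mathfrak m$, we have $\psi_i(y_i)\notin\mathfrak m$.

Since $\mathfrak m\notin B$, there is a neighbourhood $U$ of $\mathfrak m$ in $C$ on which every $\alpha_{ij}$ with $j<e_i$ vanishes identically. Shrink $U$ so that each $\psi_i(y_i)$ vanishes nowhere on it. For $\mathfrak n\in U$,
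$$\chi_i(y_i)\equiv y_i^{e_i}\psi_i(y_i)\pmod{\mathfrak n}.$$
So $\chi_i(y_i)\in\mathfrak n$ implies $y_i\in\mathfrak n$. Hence $U\cap G=\varnothing$.

*Step 3: the last coordinate.* Modulo any $\mathfrak m\in K$, the polynomial $P$ has degree $q$ and the $q+1$ elements $b_j$ are distinct. The sets $K\cap D(P(b_j))$ therefore cover $K$. They are open and closed in $K$, because $K\cap B=\varnothing$. So $K$ is a disjoint union of closed sets $K_j\subseteq D(P(b_j))$, for $0\le j\le q$.

The closed sets $\overline G\cup V(s),K_0,\dots,K_q$ are pairwise disjoint, so their vanishing ideals are pairwise comaximal. This remains true if we multiply the first ideal by $s$. By the Chinese remainder theorem there is $a_n\in sR$ that vanishes on $G$ and is congruent to $b_j$ at every point of $K_j$.

Put $a=(a',a_n)$ and let $\mathfrak m\in C$.

- If $\mathfrak m\in K$, then $P(a_n)\notin\mathfrak m$. So $a$ avoids $J$ at $\mathfrak m$ by (5).
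- If $\mathfrak m\in G$, then $a\equiv(a',0)\pmod{\mathfrak m}$. This avoids $J$ because $\mathfrak m\notin K$.
- Otherwise $\chi_i(y_i)\notin\mathfrak m$ for some $i$. This element is the value at $a$ of $\chi_i(\varphi_i(x',0))\in J$. ∎

**Lemma 3.3.** *Suppose that $\gamma(\mathfrak p)\ge n\ge1$. Then there are finitely many variables $z$, a polynomial $\Delta\in R[z]\setminus\mathfrak pR[z]$, elements $v_1(z),\dots,v_n(z)\in F\otimes R[z]$, a finite set $\Phi_0\subseteq\Phi$, and an integer $q\ge1$ with the following properties.*

1. *$\gamma(\mathfrak q)\ge n$ for every prime $\mathfrak q$ with $\Delta\notin\mathfrak qR[z]$. In particular, $\{\gamma\ge n\}$ is open.*
2. *For every tuple $\beta$ of elements of $R$ and every $f\in F$, the algebra*
$$R_{\Delta(\beta)}[x_1,\dots,x_n]\Big/\Big(\varphi\big(f+\textstyle\sum_i x_iv_i(\beta)\big):\varphi\in\Phi_0\Big)$$
*is generated by $q$ elements as an $R_{\Delta(\beta)}$-module.*

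*Proof.* Write a frame of length $n$ as $v_i=\sum_jf_j\otimes\zeta_{ij}$, with $f_j\in F$ and $\zeta_{ij}\in k(\mathfrak p)$. Put $v_i(z)=\sum_jf_j\otimes z_{ij}$. For $\varphi\in\Phi$, put $\tilde\varphi=\varphi(\sum x_iv_i(z))$. This is homogeneous of degree $\deg\varphi$ in $x$.

At $z=\zeta$, the $\tilde\varphi$ have no common nonzero root over $k(\mathfrak p)$. By the Nullstellensatz, there are a finite set $\Phi_0\subseteq\Phi$ and $e\ge1$ such that the map of finite free $R[z]$-modules
$$\bigoplus_{\varphi\in\Phi_0}R[z][x]_{e-\deg\varphi}\longrightarrow R[z][x]_e,\qquad (g_\varphi)\mapsto\sum g_\varphi\tilde\varphi,$$
becomes surjective at $z=\zeta$. Here subscripts denote degree in $x$.

Let $\Delta$ be a maximal minor that is nonzero at $\zeta$. By Cramer's rule, each monomial $\mu$ of degree $e$ in $x$ satisfies
$$\Delta\mu=\sum_{\varphi\in\Phi_0}g_{\mu,\varphi}\,\tilde\varphi,\qquad g_{\mu,\varphi}\in R[z][x]_{e-\deg\varphi}. \tag{6}$$

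If $\Delta\notin\mathfrak qR[z]$, choose $\zeta'$ over $k(\mathfrak q)$ with $\Delta(\zeta')\ne0$. By (6), the $v_i(\zeta')$ form a frame. This proves (1).

For (2), note that $\varphi(f+\sum x_iv_i(\beta))$ differs from $\tilde\varphi|_{z=\beta}$ by terms of degree less than $\deg\varphi$. By (6), every monomial of degree $e$ therefore equals a polynomial of smaller degree in the displayed algebra. Take $q$ to be the number of monomials of degree less than $e$. ∎

*Proof of Theorem 3.1.* First we show that every nonempty closed $C\subseteq Y$ contains a point $\mathfrak m$ with
$$\gamma(\mathfrak m)>\operatorname{Hdim}C. \tag{7}$$
This is clear if $\gamma>h$ on $Y$. Suppose instead that $\gamma>\delta$ on $X$. By Lemma 2.1 there is $\mathfrak p\in C^\#$ with $\delta(\mathfrak p)\ge\operatorname{Hdim}C$. The open set $\{\gamma>\operatorname{Hdim}C\}$ contains $\mathfrak p$, so it meets $C$.

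Call a closed subset of $Y$ *solvable* if some element of $F$ is good at all its points. Suppose that $Y$ is not solvable. By quasi-compactness, an element that is good on the intersection of a chain of closed sets is good on some member of the chain. Zorn's lemma therefore gives a minimal unsolvable closed set $C\subseteq Y$. It is nonempty.

Put $n=\operatorname{Hdim}C+1$. Choose $\mathfrak m\in C$ satisfying (7) and apply Lemma 3.3 at $\mathfrak m$. Let $s_0\notin\mathfrak m$ be a coefficient of $\Delta$, and put $Q=\max\{q,\deg\Delta\}$.

*Case 1: some $\mathfrak n\in C\cap D(s_0)$ has $|R/\mathfrak n|>Q$.* We can choose a tuple $\beta$ in $R$ with $\Delta(\beta)\notin\mathfrak n$, and elements $b_0,\dots,b_q\in R$ that are distinct modulo $\mathfrak n$. Put
$$s=\Delta(\beta)\prod_{i<j}(b_i-b_j).$$
Since $s\notin\mathfrak n$, minimality gives $f\in F$ that is good on $C\cap V(s)$. By quasi-compactness, there is a finite set $\Phi_1$ with $\Phi_0\subseteq\Phi_1\subseteq\Phi$ such that the elements $\varphi(f)$, for $\varphi\in\Phi_1$, have no common zero on $C\cap V(s)$.

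Lemma 3.2 applies to $J=(\varphi(f+\sum x_iv_i(\beta)):\varphi\in\Phi_1)$. It gives an element $f+\sum a_iv_i(\beta)$ that is good on $C$.

*Case 2: every $\mathfrak n\in C\cap D(s_0)$ has $|R/\mathfrak n|\le Q$.* Choose $g\in F$ and $\varphi\in\Phi$ with $\varphi(g)\notin\mathfrak m$. Put $s=s_0\varphi(g)$ and $\varepsilon=s^{Q!}$. Then $\varepsilon$ has residue $1$ on $C\cap D(s)$ and residue $0$ on $C\cap V(s)$. By minimality, some $f$ is good on $C\cap V(s)$. Then $(1-\varepsilon)f+\varepsilon g$ is good on $C$.

Both cases contradict the choice of $C$. ∎

## 4. Proof of Theorem B

Choose a free $R$-module $F$ with a surjection onto $\operatorname{Hom}_S(M,N)$. We let elements of $F$ act as maps $M\to N$. Each $v\in F(\mathfrak p)$ then induces a map $\bar v:M(\mathfrak p)\to N(\mathfrak p)$.

**Lemma 4.1.** *For each of the following conditions there is a set of forms on $F$ such that, for all $\mathfrak p$, an element $v\in F(\mathfrak p)$ is good exactly when the condition holds:*

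1. *$\bar v$ is surjective;*
2. *$\bar v\bar w$ is bijective for some $w\in\operatorname{Hom}_S(N,M)\otimes k(\mathfrak p)$.*

*Proof.* Fix an $R$-linear surjection $\pi:R^\nu\to N$. For each $y\in M$, lift the map $F\to N$, $f\mapsto f(y)$, to a linear map $\lambda_y:F\to R^\nu$.

(1) The cokernel of $\bar v$ is the quotient of $k(\mathfrak p)^\nu$ by the span of $\ker\pi$ and the vectors $\lambda_y(v)$. Take all $\nu\times\nu$ determinants each of whose columns is some $\lambda_y$ or a constant vector in $\ker\pi$. These determinants are forms.

(2) Take a finite list $g_1,\dots,g_l\in\operatorname{Hom}_S(N,M)$ and variables $z_1,\dots,z_l$. Consider the determinants each of whose columns is a vector in $\ker\pi$ or has the form $\sum_jz_j\lambda_{g_j(y)}$ with $y\in N$. At $(v,z)$, one of them is nonzero exactly when $\bar v\circ\sum z_j\bar g_j$ is surjective, or equivalently bijective.

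The coefficients of these determinants, as polynomials in $z$, are forms on $F$. Since $k(\mathfrak p)$ is infinite, the set of all these coefficients, over all finite lists, has the required property. ∎

From now on, "good" refers to (1) for surjections and to (2) for split surjections. It depends only on the induced homomorphism.

**Lemma 4.2.** *If $f:M\to N$ is good at every point of $Y$, then it is a (split) surjection.*

*Proof.* For surjections this is Nakayama's lemma.

For splitting, consider the right ideal $I=f\circ\operatorname{Hom}_S(N,M)$ of $E=\operatorname{End}_S(N)$. Fix $\mathfrak m\in Y$, and let $\bar I\subseteq\bar E$ be the images of $I$ and $E$ in $\operatorname{End}_{R/\mathfrak m}(N/\mathfrak mN)$. By hypothesis, $\bar I\otimes k(\mathfrak m)$ contains a bijective operator. Such an operator is a unit of the finite-dimensional algebra $\bar E\otimes k(\mathfrak m)$. Hence $\bar I=\bar E$.

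So there is $g:N\to M$ such that $\psi=1-fg$ maps $N$ into $\mathfrak mN$. Cayley–Hamilton gives $\psi^\nu+a_1\psi^{\nu-1}+\dots+a_\nu=0$ with all $a_i\in\mathfrak m$. Each power of $\psi$ lies in $1+I$, so $(1+\sum a_i)1_N\in I$.

The ideal $\{a\in R:a1_N\in I\}$ therefore lies in no member of $Y$. It also contains $\operatorname{Ann}N$, so it equals $R$. ∎

**Lemma 4.3.** *Let $\Sigma\subseteq M$ be finite and let $\phi\in\operatorname{Hom}_{S_{\mathfrak p}}(M_{\mathfrak p},N_{\mathfrak p})$. There are $f\in\operatorname{Hom}_S(M,N)$ and $s\notin\mathfrak p$ with $f_{\mathfrak p}=s\phi$ on $\Sigma$.*

*Proof.* By the hypothesis on $M$, there are a finitely presented $S$-module $P$ and maps $\iota:M\to P$ and $\tau:P\to M$ such that $\tau\iota$ fixes $\Sigma$ pointwise. Write $\phi\tau_{\mathfrak p}=g/s$ with $g:P\to N$, and take $f=g\iota$. ∎

*Proof of Theorem B.* We show that $\gamma(\mathfrak p)\ge c_{\mathfrak p}(M,N)$. Let $v_1,\dots,v_n$ be a basis of a subspace as in the definition of $c_{\mathfrak p}$, and put $\bar v_x=\sum x_i\bar v_i$. We choose a finite set $\Sigma\subseteq M$, using the quasi-compactness of $k(\mathfrak p)^n\setminus\{0\}$ in the Zariski topology.

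For surjections, the condition that $\bar v_x(\Sigma)$ spans $N(\mathfrak p)$ is open in $x$. So one finite set $\Sigma$ works for all $x\ne0$.

For splitting, $N$ is finitely presented, so $\operatorname{Hom}_{S_{\mathfrak p}}(N_{\mathfrak p},M_{\mathfrak p})=\operatorname{Hom}_S(N,M)_{\mathfrak p}$. The condition that $\bar v_x\bar w$ is bijective is open in $x$. So finitely many $w\in\operatorname{Hom}_S(N,M)\otimes k(\mathfrak p)$ suffice for all $x\neq0$. Choose $\Sigma$ whose span in $M(\mathfrak p)$ contains the images of these $\bar w$.

In either case, Lemma 4.3 gives $v_i'\in F(\mathfrak p)$ with $\bar v_i'=\bar v_i$ on $\Sigma$. The $v'_i$ form a frame, which proves the inequality.

The same choice of $\Sigma$ for a single (split) surjection $M_{\mathfrak m}\to N_{\mathfrak m}$, followed by Lemma 4.3, gives an element of $F$ that is good at $\mathfrak m$. Now apply Theorem 3.1 and Lemma 4.2. ∎

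## 5. Proof of Theorem A

For $a\ge1$, $b\ge a+e$ and $x=(x_0,\dots,x_e)$, let $T_{a,b}(x)$ be the $a\times b$ band matrix whose $(i,j)$ entry is $x_{j-i}$ if $0\le j-i\le e$, and is $0$ otherwise. Over a field, it has rank $a$ whenever $x\ne0$, because it is in echelon form with no zero row.

**Lemma 5.1.** *Let $A\neq0$ be a finite-dimensional algebra over an algebraically closed field $k$, all of whose simple modules have dimension at least $r$. For $1\le t\le u$, there is a subspace of $\operatorname{Mat}_{t\times u}(A)$ of dimension $r(u-t)+1$ whose nonzero elements are all right invertible.*

*Proof.* Write $A/\operatorname{rad}A=\prod_i\operatorname{Mat}_{r_i}(k)$ with $r_i\ge r$. Then
$$\operatorname{Mat}_{t\times u}(A/\operatorname{rad}A)=\prod_i\operatorname{Mat}_{r_it\times r_iu}(k).$$
Put $e=r(u-t)$. The linear map $x\mapsto(T_{r_it,\,r_iu}(x))_i$ sends each nonzero $x\in k^{e+1}$ to a right invertible element. Lift it to a linear map into $\operatorname{Mat}_{t\times u}(A)$. A matrix that is right invertible modulo the radical is right invertible. ∎

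*Proof of Theorem A.* Suppose that $g:M_{\mathfrak p}\to N_{\mathfrak p}^u$ is a (split) surjection and that $1\le t\le u$. Apply Lemma 5.1 to $A_{\mathfrak p}$. Lift the resulting subspace linearly to $\operatorname{Hom}_{S_{\mathfrak p}}(N_{\mathfrak p}^u,N_{\mathfrak p}^t)\otimes k(\mathfrak p)$ and compose with $g$. Each nonzero element gives a surjective element, which is split if $g$ is. Hence
$$c_{\mathfrak p}(M,N^t)\ge r(\mathfrak p)(u-t)+1. \tag{8}$$

Let $t$ be a positive integer not exceeding the right side of (4). For each $\mathfrak p\in X$ we may take $u=t+\lceil\delta(\mathfrak p)/r(\mathfrak p)\rceil$. Then (8) gives $c_{\mathfrak p}(M,N^t)>\delta(\mathfrak p)$. Local (split) surjections onto $N^t_{\mathfrak p}$ exist because $u\ge t$. Theorem B now gives $\operatorname{cap}(M,N)\ge t$.

The proof of (3) is the same, with $u=t+\lceil h/r(\mathfrak m)\rceil$ for $\mathfrak m\in Y$. ∎

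Theorem B also applies when the local surplus does not consist of copies of $N$.

**Corollary 5.2.** *Let $h<\infty$. Suppose that for each $\mathfrak m\in Y$ there are an $S_{\mathfrak m}$-module $G$, an integer $a\ge1$, and (split) surjections*
$$M_{\mathfrak m}\to G^{a+h},\qquad G^a\to N_{\mathfrak m}.$$
*Both $G$ and $a$ may depend on $\mathfrak m$. Then there is a (split) surjection $M\to N$.*

*Proof.* Insert $T_{a,a+h}(x_0,\dots,x_h)$ between the two maps. This shows that $c_{\mathfrak m}(M,N)\ge h+1$. Taking $x=(1,0,\dots,0)$ gives a local (split) surjection. ∎

For $S=R$, taking $G=R_{\mathfrak m}$ and $M$ free gives the Forster–Swan bound: a finitely generated module that is locally generated by $a$ elements is generated by $a+h$ elements. Taking $G=N_{\mathfrak m}$ and target $N^t$ gives (1). An earlier common generalization of the theorems of Serre and Forster–Swan is due to Evans [10].

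**Remark 5.3 (Dress's hypotheses).** Dress [9] assumes that $N$ is finitely presented over $S$ and that $E=\operatorname{End}_S(N)$, rather than $N$, is finite over $R$. The splitting case of Theorem A also holds in this setting, with $r(\mathfrak p)$ computed from the algebra $E(\mathfrak p)$.

Indeed, $f:M\to N^t$ is a split surjection exactly when the induced map $\operatorname{Hom}_S(N,M)\to E^t$ is onto. The construction in Lemma 4.1(1) works for any linear family of maps into a finite $R$-module, so it supplies forms for this condition. Lemma 4.3 turns a split surjection $M_{\mathfrak p}\to N_{\mathfrak p}^u$ into a global map that splits at $\mathfrak p$. Lemma 5.1 for $E(\mathfrak p)$ then gives $\gamma(\mathfrak p)\ge r(\mathfrak p)(u-t)+1$, and Theorem 3.1 applies as before.

## 6. Optimality: proof of Theorem C

We use the standard properties of Chow rings of smooth varieties [12]. The next lemma is an instance of the diagonal argument of Bloch–Srinivas [5]. Products of elliptic curves are used for related examples in [4].

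**Lemma 6.1.** *For $d\ge1$ there are a field $K\supseteq\mathbb C$, a smooth affine $K$-variety $\operatorname{Spec}R$ of dimension $d$, and a line bundle $L$ on it such that $c_1(L)^d\in CH^d(\operatorname{Spec}R)$ has infinite order.*

*Proof.* Let $E$ be a complex elliptic curve. Put
$$A=E^d,\qquad T=(E\setminus\{0\})^d,\qquad K=\mathbb C(T),\qquad \operatorname{Spec}R=T_K .$$
The generic point of $T$ defines a $K$-point $\xi=(\xi_1,\dots,\xi_d)$ of $T_K$. Let $D_i$ be the divisor on which the $i$th coordinate equals $\xi_i$, and put $L=\mathcal O(\sum D_i)$. Each $D_i$ is pulled back from a curve, so $[D_i]^2=0$. Hence $c_1(L)^d=d!\,[\xi]$.

Suppose that $m[\xi]=0$ with $m>0$. The group $CH^d(T_K)$ is the direct limit of the groups $CH^d(T\times W)$ over dense open $W\subseteq T$, and $[\xi]$ is the image of the diagonal. By the localization sequence, $m$ times the diagonal of $A\times A$ is rationally equivalent to a $d$-cycle supported on $(D\times A)\cup(A\times D)$, for some proper closed $D\subset A$.

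Let $\omega$ be a nonzero holomorphic $d$-form on $A$. The integral of the closed form $\mathrm{pr}_1^*\omega\wedge\mathrm{pr}_2^*\bar\omega$ over a $d$-cycle is invariant under rational equivalence. It is nonzero on the diagonal. It is zero on any $d$-dimensional subvariety one of whose projections has dimension less than $d$. This is a contradiction. ∎

*Proof of Theorem C.* Take $R$ and $L$ from Lemma 6.1. Put $H=\operatorname{Hom}_{S_0}(M_0,N_0)$, and let $Z\subseteq H$ be the set of maps that are not (split) surjections.

Membership in $Z$ is a rank condition, either on the map itself or on the induced map $\operatorname{Hom}_{S_0}(N_0,M_0)\to\operatorname{End}_{S_0}(N_0)$. Thus $Z$ is a closed cone containing $0$, and its description is unchanged by field extension. Since $L$ is locally trivial, $c_{\mathfrak p}(M,N)=\operatorname{codim}Z=c$ for all $\mathfrak p$.

If $c>d$, then $Z\ne H$, so local (split) surjections exist. Since $h\le d$, Theorem B gives a global one.

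Conversely, let $f\in\operatorname{Hom}_S(M,N)=L\otimes_{\mathbb C}H$ be a (split) surjection. Its value at every point lies outside $Z$. It therefore defines a $K$-morphism
$$\operatorname{Spec}R\longrightarrow U=\mathbb P(H_K)\setminus\mathbb P(Z_K)$$
under which $\mathcal O(1)$ pulls back to $L$.

The class $c_1(\mathcal O(1))^c$ is torsion on $U$. If $Z=\{0\}$, it vanishes because $c=\dim H$. Otherwise $\mathbb P(Z_K)$ has a component of codimension $c$. The class of this component is a positive multiple of $c_1(\mathcal O(1))^c$, and it restricts to zero on $U$. Hence $c_1(L)^c$ is torsion, and Lemma 6.1 forces $c>d$.

Finally, take $S=R$, $N=R^\rho$ and $M=(L^{-1})^{\oplus\rho u}$ with $u>\lceil d/\rho\rceil$. All local capacities equal $u$, and $r\equiv\rho$. For $1\le t\le u$, the $\rho t\times\rho u$ matrices of rank less than $\rho t$ have codimension $\rho(u-t)+1$. So $M$ surjects onto $N^t$ exactly when $\rho(u-t)\ge d$. Therefore
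$$\operatorname{sur}(M,N)=\operatorname{spl}(M,N)=u-\lceil d/\rho\rceil .$$
For $\rho=1$, comparison with (3) gives $h\ge d$. So $h=d$, and equality holds in (3) and (4) for every $\rho$. ∎

## 7. Infinite capacity

Part (2) of [1, Theorems 0.3 and 0.5] says that infinite capacity is a local property when $Y$ is Noetherian and finite-dimensional. Theorem A proves this whenever $h<\infty$. The Noetherian hypothesis alone is also enough.

**Proposition 7.1.** *Suppose that $S$ is module-finite and that $Y$ is Noetherian, possibly of infinite dimension. If $\operatorname{cap}(M_{\mathfrak m},N_{\mathfrak m})=\infty$ for all $\mathfrak m\in Y$, then $\operatorname{cap}(M,N)=\infty$.*

*Proof.* After replacing $N$ by $N^t$, it suffices to find one map that is good on $Y$. Choose $f:M\to N$ whose open good locus $U\subseteq Y$ is maximal, and suppose that there is $\mathfrak m\in Y\setminus U$.

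Since $U$ is quasi-compact, there is a finite set $\Sigma\subseteq M$ such that every map agreeing with $f$ on $\Sigma$ is good on $U$. For surjections, choose $\Sigma$ so that $f(\Sigma)$ generates $N$ at each point of $U$. For splitting, the proof of Lemma 4.2 gives finitely many maps $w:N\to M$ such that at each point of $U$ some $fw$ is onto; let $\Sigma$ generate their images.

As in Lemma 4.3, take $e\in\operatorname{End}_S(M)$ that fixes $\Sigma$ pointwise and factors through a finitely presented module. Let bars now denote reduction modulo $\mathfrak m$. Then $\bar e$ has finite rank, say $l$. For any $g:M\to N$, the map
$$f'=fe+g(1-e)$$
is good on $U$, and $\bar f'=\bar g$ on $\ker\bar e$.

Choose $u>l\dim\bar N$. By Lemma 4.3 there is a map $(g_1,\dots,g_u):M\to N^u$ that is a (split) surjection at $\mathfrak m$.

For surjections, the image of $\ker\bar e$ in $\bar N^u$ has codimension at most $l<u$. So some $\bar g_i$ maps $\ker\bar e$ onto $\bar N$.

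For splitting, choose $\sigma_1,\dots,\sigma_u:N\to M$ such that $(\bar g_i\bar\sigma_j)$ is the identity matrix. The $u$ maps $\bar e\bar\sigma_j$ lie in a space of dimension $l\dim\bar N<u$. So there is $\sigma=\sum a_j\sigma_j$ with $\bar e\bar\sigma=0$ and some $a_i\notin\mathfrak m$. Then $\bar g_i\bar\sigma$ is bijective.

In both cases, taking $g=g_i$ makes $f'$ good at $\mathfrak m$ as well as on $U$. This contradicts the maximality of $U$. ∎

## References

1. R. Baidya, *Surjective and splitting capacities*, arXiv:1710.06010; published as *Surjective capacity and splitting capacity*, J. Algebra 537 (2019), 343–380. Theorem numbers refer to the arXiv version.
2. R. Baidya and Y. Yao, *Injective capacity and cogeneration*, arXiv:2109.04545.
3. H. Bass, *K-theory and stable algebra*, Publ. Math. IHÉS 22 (1964), 5–60.
4. S. Bloch, M. P. Murthy and L. Szpiro, *Zero cycles and the number of generators of ideals*, Mém. Soc. Math. France 38 (1989), 51–74.
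5. S. Bloch and V. Srinivas, *Remarks on correspondences and algebraic cycles*, Amer. J. Math. 105 (1983), 1235–1253.
6. T. Coquand, H. Lombardi and C. Quitté, *Generating non-Noetherian modules constructively*, Manuscripta Math. 115 (2004), 513–520.
7. T. Coquand, H. Lombardi and C. Quitté, *Dimension de Heitmann des treillis distributifs et des anneaux commutatifs*, arXiv:1712.01958.
8. A. De Stefani, T. Polstra and Y. Yao, *Generalizing Serre's Splitting Theorem and Bass's Cancellation Theorem via free-basic elements*, Proc. Amer. Math. Soc. 146 (2018), 1417–1430.
9. A. Dress, *On the decomposition of modules*, Bull. Amer. Math. Soc. 75 (1969), 984–986.
10. E. G. Evans, Jr., *On epimorphisms to finitely generated modules*, Pacific J. Math. 37 (1971), 47–50.
11. U. A. First and Z. Reichstein, *On the number of generators of an algebra*, C. R. Math. Acad. Sci. Paris 355 (2017), 5–9.
12. W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.
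13. O. Gabber, Q. Liu and D. Lorenzini, *Hypersurfaces in projective schemes and a moving lemma*, Duke Math. J. 164 (2015), 1187–1270.
14. R. Heitmann, *Generating non-Noetherian modules efficiently*, Michigan Math. J. 31 (1984), 167–180.
15. J.-P. Serre, *Modules projectifs et espaces fibrés à fibre vectorielle*, Séminaire Dubreil 1957/58, Exposé 23.
16. The Stacks Project, https://stacks.math.columbia.edu.
17. J. T. Stafford, *Generating modules efficiently: algebraic K-theory for noncommutative Noetherian rings*, J. Algebra 69 (1981), 312–346.
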